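\documentclass[a4paper,11pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\eps}{\varepsilon}

\title{A short proof of pathwise convergence in the modified lookdown
construction for the Xi-Fleming-Viot process with mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xi$ be a finite measure on the infinite simplex. Birkner, Blath,
M\"ohle, Steinr\"ucken and Tams obtained the $\Xi$-Fleming-Viot process with
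mutation as the almost sure limit, in path space, of the empirical measures
of a lookdown particle system.

We give a short proof of their theorem. The lowest $m$ levels are updated at
rate $O(m^2)$, and after each update they form an exchangeable vector. A
union bound over the updates and Hoeffding's inequality therefore compare the
empirical measures of $n$ and of $m\le 2n$ levels at all times simultaneously.
Doubling $n$ repeatedly finishes the proof. The argument applies to every
finite $\Xi$ and gives the uniform error bound $O(\sqrt{\log n/n})$.
\end{abstract}

AMS subject classification. {\em Primary:} 60K35; 60G09.
{\em Secondary:} 60F15; 92D10.

\vspace{2mm}

Keywords: lookdown construction, Fleming-Viot process, exchangeability,
jump chain.

\section{Introduction and main results}

\subsection{Motivation}

The lookdown constructions of Donnelly and Kurtz \cite{DK96,DK99} place the
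individuals of an infinite population on levels $1,2,\ldots$ so that the type
distribution and the genealogy can be read from one random object. Birkner,
Blath, M\"ohle, Steinr\"ucken and Tams \cite{BBMST} carried out such a
construction for populations in which several large families may be born at
the same instant. The genealogies are then the $\Xi$-coalescents of
\cite{MS01,S00}, and the type distribution is the $\Xi$-Fleming-Viot process.

At a fixed time the types are exchangeable, so their empirical measures
converge by de Finetti's theorem. The main theorem of \cite{BBMST} says that
the whole paths converge almost surely and that the limit is c\`adl\`ag. Its
proof, modelled on \cite{DK99}, first establishes exchangeability at stopping
times through a permutation-valued coupling with a Moran model. It then cuts
time into short random intervals by means of an auxiliary subordinator. On
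each interval it controls the births by moment estimates, the mutations by
martingales, and the oscillation of the limit by further stopping times.

The purpose of this note is to show that no estimate of oscillations is
needed. Instead of comparing $n$ levels with the infinite population, we
compare them with at most $2n$ levels. These pass through only polynomially
many states in a bounded time interval, and each state is exponentially
unlikely to show a discrepancy.

\subsection{The driving Poisson processes}

We use the setting of \cite{BBMST}. Write $[m]:=\{1,\ldots,m\}$ and
\[
\Delta\ :=\ \{\bzeta=(\zeta_1,\zeta_2,\ldots):\zeta_1\ge\zeta_2\ge\cdots\ge0,\
\textstyle\sum_k\zeta_k\le1\},\qquad (\bzeta,\bzeta):=\sum_k\zeta_k^2 .
\]
Let $\Xi=a\delta_{\mathbf 0}+\Xi_0$ be a finite measure on $\Delta$, where
$\Xi_0(\{\mathbf 0\})=0$. The type space $E$ is compact and Polish. The space
$\M_1(E)$ of probability measures on $E$ carries the weak topology, and
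$\langle f,\mu\rangle:=\int f\,d\mu$. The mutation operator is
\[
Bf(x)\ =\ r\int_E(f(y)-f(x))\,q(x,dy),
\]
with $r\ge0$ and a probability kernel $q$. Fix a measurable
$h:E\times[0,1]\to E$ such that $h(x,\cdot)$ maps Lebesgue measure to
$q(x,\cdot)$. The model is built from the following independent objects:
\begin{itemize}
\item an exchangeable sequence $X(0)=(X_1(0),X_2(0),\ldots)$ of initial types;
\item for $i<j$, a Poisson process $\mathfrak N^K_{ij}$ of rate $a$;
\item a Poisson point process $\mathfrak M^{\Xi_0}$ on
$\R_+\times\Delta\times[0,1]^\N$ with intensity
$dt\otimes(\bzeta,\bzeta)^{-1}\Xi_0(d\bzeta)\otimes d\mathbf u$, where
$d\mathbf u$ is the product of uniform distributions;
\item for $l\in\N$, a Poisson point process $\mathfrak N^{\rm Mut}_l$ on
$\R_+\times[0,1]$ with intensity $r\,dt\otimes du$.
\end{itemize}

\subsection{The modified lookdown construction}

At a point $(t,u)$ of $\mathfrak N^{\rm Mut}_l$ the type on level $l$ mutates
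to $h(X_l(t-),u)$. The points of the other processes are reproduction events,
each of which groups some levels into {\em families}. A point of
$\mathfrak N^K_{ij}$ has the single family $\{i,j\}$. At a point
$(t,\bzeta,\mathbf u)$ of $\mathfrak M^{\Xi_0}$ the families are the non-empty
sets among
\[
\{l\in\N:\zeta_1+\cdots+\zeta_{k-1}<u_l\le\zeta_1+\cdots+\zeta_k\},\qquad k\in\N.
\]
The lowest level of a family is its {\em parent}. A reproduction event at
time $t$ acts by
\[
X_l(t)\ =\ X_{\alpha(l)}(t-),\qquad l\in\N,
\]
where $\alpha$ sends each member of a family to its parent, and sends the
$i$-th lowest level outside all families to the $i$-th lowest level which is
not a parent. This is the rule of \cite[Sections~2.2 and~2.3]{BBMST}. Since
levels outside all families are not parents, we have
\begin{equation}\label{eq:alpha}
\alpha(l)\le l,\qquad\text{and for $l\ne l'$:}\quad
\alpha(l)=\alpha(l')\iff\text{$l$ and $l'$ are in the same family.}
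\end{equation}

Call an event {\em visible in $[m]$} if it is a mutation on a level in $[m]$,
or a reproduction event in which two levels in $[m]$ are in the same family.
All other events leave $X^m:=(X_1,\ldots,X_m)$ unchanged, because an injective
map on $[m]$ with $\alpha(l)\le l$ is the identity. Two given levels fall
into the same family at rate
$a+\int_\Delta\sum_k\zeta_k^2\,(\bzeta,\bzeta)^{-1}\Xi_0(d\bzeta)=\Xi(\Delta)$.
The total rate $\rho_m$ of events visible in $[m]$ thus satisfies
\begin{equation}\label{eq:rate}
\rho_m\ \le\ rm+\binom m2\Xi(\Delta)\ \le\ \kappa m^2,
\qquad\text{where }\kappa:=r+\Xi(\Delta).
\end{equation}
Hence the rules define $X^m$ as a right-continuous step process. These
processes are consistent in $m$ and together form the
{\em $(\Xi,B)$-lookdown model} $X=(X_1,X_2,\ldots)$.

\subsection{Results}

The empirical processes of the lookdown model are
\[
Z^n_t\ :=\ \frac1n\sum_{i=1}^n\delta_{X_i(t)},\qquad t\ge0,\ n\in\N.
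\]

\begin{theorem}\label{main}
There is an $\M_1(E)$-valued process $(Z_t)_{t\ge0}$ with c\`adl\`ag paths,
the {\em $(\Xi,B)$-Fleming-Viot process}, with the following properties.
\begin{itemize}
\item[a)] Almost surely, $Z^n_t\to Z_t$ uniformly on compact time intervals,
in every metric for the weak topology. In particular, $Z^n\to Z$ almost
surely in $D_{\M_1(E)}([0,\infty))$.
\item[b)] There is a universal constant $C$ such that for each Borel function
$f:E\to[0,1]$, almost surely for all sufficiently large $n$,
\begin{equation}\label{eq:main}
\sup_{0\le t\le n}\big|\langle f,Z^n_t\rangle-\langle f,Z_t\rangle\big|
\ \le\ C\sqrt{\frac{\log n}{n}}.
\end{equation}
\end{itemize}
\end{theorem}

Part a) is \cite[Theorem~1.1]{BBMST}. That paper works with the distances
\[
d(\mu,\nu)=\sum_k2^{-k}|\langle f_k,\mu\rangle-\langle f_k,\nu\rangle|,
\qquad
d_p(Z^n,Z)=\int_0^\infty e^{-t}d(Z^n_t,Z_t)\,dt
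\]
for a separating sequence $(f_k)$, which we take to be uniformly bounded so
that the series converges. By b) and dominated convergence, almost surely
$\sup_{t\le T}d(Z^n_t,Z_t)\to0$ for all $T$ and $d_p(Z^n,Z)\to0$, even if the
$f_k$ are only Borel measurable.

\begin{remark}
1) The closest earlier proofs are those in \cite[Section~3]{DK99} and
\cite[Section~3]{BBMST}. Labb\'e \cite{L14} adapts their stopping time
argument to flows of partitions. Gufler \cite[Section~7]{G18} proves uniform
convergence results for general $\Xi$ in a tree-valued setting, and bounds
increments of the empirical frequencies by numbers of newborn particles. From
\cite{DK99,BBMST} we keep the idea of combining an exponential inequality for
exchangeable variables with the Borel-Cantelli lemma.

2) Our ingredients are not new individually. Lemma~\ref{lem:step} is a finite
version, for an arbitrary choice of parents, of a lemma of Foucart
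\cite[Lemma~1]{F12}. For two types, Gonz\'alez Casanova, Offenstadt and
Siri-J\'egousse \cite[Section~2.1]{GOS26} characterise the random maps which
preserve exchangeability. A union bound over Poisson update times is a
standard way to exclude exceptional times; compare the work of Benjamini,
H\"aggstr\"om, Peres and Steif \cite{BHPS03} on the law of large numbers for
independently refreshed variables. What we add is the observation that this
bound, applied to two {\em finite} sets of levels, proves
Theorem~\ref{main}. We have not found this argument in the literature on
lookdown models.

3) In the version of \cite{BBMST} dated 27 October 2008, the key Lemma~3.2 is
an estimate on the event $\{U(T)\le c\}$, where $U(T)$ is the sum of
$(\sum_k\zeta_k)^2$ over the points of $\mathfrak M^{\Xi_0}$ up to time $T$.
This sum can be infinite. If $\Xi$ gives mass $j^{-2}$ to the point with $j$
coordinates equal to $1/j$, for each $j\in\N$, then $U$ makes jumps of size
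one at rate $\sum_j1/j=\infty$. The proof below needs no condition on $\Xi$
other than finiteness.

4) We use nothing about $\alpha$ except \eqref{eq:alpha}. The theorem
therefore also holds for the variant in which no types are shifted upwards
\cite[Remark~2.7]{BBMST}, and for the rule of \cite{F12,G18}, in which the
$i$-th block of the event descends from level $i$. The comparison with the
Moran model and the formula for the generator are separate results of
\cite{BBMST}. They are neither used nor reproved here.
\end{remark}

Section~\ref{sec:exch} shows that the jump chain of $X^m$ is exchangeable at
every step, and Section~\ref{sec:conv} deduces Theorem~\ref{main}. The one
probabilistic estimate that we quote is Hoeffding's inequality.

\section{Exchangeability of the jump chain}\label{sec:exch}

For a map $\alpha:[m]\to[m]$ let $\pi(\alpha)$ be the partition of $[m]$ into
the non-empty fibres of $\alpha$. For $\xi\in E^m$ write
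$\xi\circ\alpha:=(\xi_{\alpha(1)},\ldots,\xi_{\alpha(m)})$. A random partition
of $[m]$ is exchangeable if its law is invariant under permutations of $[m]$.

\begin{lemma}\label{lem:step}
Let $\xi$ be an exchangeable random vector in $E^m$, and let
$\alpha:[m]\to[m]$ be an independent random map such that $\pi(\alpha)$ is
exchangeable. Then $\xi\circ\alpha$ is exchangeable.
\end{lemma}

\begin{proof}
If two deterministic maps $\beta,\gamma:[m]\to[m]$ have the same fibres, then
$\gamma=\tau\circ\beta$ for a permutation $\tau$, so that
$\xi\circ\gamma=(\xi\circ\tau)\circ\beta$ has the law of $\xi\circ\beta$. By
independence, the law of $\xi\circ\alpha$ therefore depends on $\alpha$ only
through the law of $\pi(\alpha)$. For any permutation $\sigma$, the partition
$\pi(\alpha\circ\sigma)=\sigma^{-1}(\pi(\alpha))$ has the law of
$\pi(\alpha)$. Hence $\xi\circ\alpha\circ\sigma$ has the law of
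$\xi\circ\alpha$.
\end{proof}

\begin{lemma}\label{lem:chain}
For each $m$ we can write $X^m(t)=\xi^{(J(t))}$, $t\ge0$, where $J$ is a
Poisson process of rate $\rho_m$, the sequence $(\xi^{(k)})_{k\ge0}$ is
independent of $J$, and each $\xi^{(k)}$ is an exchangeable vector in $E^m$.
\end{lemma}

\begin{proof}
The case $\rho_m=0$ is trivial. Otherwise, the events visible in $[m]$ form a
Poisson point process of finite rate $\rho_m$. Let $J$ count them. Their marks,
that is, all their data except the times, are i.i.d.\ and independent of $J$
and $X(0)$. Put $\xi^{(0)}:=X^m(0)$, and let $\xi^{(k)}$ be the result of
applying the $k$-th mark to $\xi^{(k-1)}$. Only exchangeability remains to be
shown.

Suppose that $\xi^{(k-1)}$ is exchangeable. It is independent of the $k$-th
mark, and we condition on the kind of this mark. A mutation updates a
uniformly chosen coordinate according to $q$, which preserves exchangeability.
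A reproduction event gives $\xi^{(k)}=\xi^{(k-1)}\circ\alpha$, with $\alpha$
restricted to $[m]$. By \eqref{eq:alpha}, the blocks of $\pi(\alpha)$ are the
traces of the families on $[m]$ and the remaining singletons. For an event from
the $\mathfrak N^K_{ij}$, this partition is exchangeable because the pair
$\{i,j\}\subset[m]$ is uniform. For an event from $\mathfrak M^{\Xi_0}$, it is
exchangeable because both the intensity and the condition of visibility are
invariant under permutations of $u_1,\ldots,u_m$. In both cases
Lemma~\ref{lem:step} applies.
\end{proof}

\section{Pathwise convergence: Proof of Theorem~\ref{main}}\label{sec:conv}

Hoeffding's inequality \cite[Theorems~1 and~4]{H63} states that the mean of
a sample of size $n$, drawn without replacement from $m$ given numbers in
$[0,1]$, differs from the mean of all $m$ numbers by more than $\eps$ with
probability at most $2e^{-2n\eps^2}$. The law of an exchangeable vector is
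unchanged by an independent uniform permutation of its entries. Conditioning
on the entries, we obtain for every exchangeable $\xi\in E^m$, Borel
$f:E\to[0,1]$ and $n\le m$ that
\begin{equation}\label{eq:hoeffding}
\P\Big\{\Big|\frac1n\sum_{i=1}^nf(\xi_i)-\frac1m\sum_{i=1}^mf(\xi_i)\Big|>\eps\Big\}
\ \le\ 2e^{-2n\eps^2}.
\end{equation}
The next lemma makes this bound uniform in time at a polynomial cost.

\begin{lemma}\label{lem:key}
For all Borel $f:E\to[0,1]$, $n\le m$ and $T,\eps>0$,
\[
\P\Big\{\sup_{t\le T}|\langle f,Z^n_t-Z^m_t\rangle|>\eps\Big\}
\ \le\ 2(1+\kappa m^2T)\,e^{-2n\eps^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, the states of $X^m$ during $[0,T]$ are
$\xi^{(0)},\ldots,\xi^{(J(T))}$. Given $J$, each of them satisfies
\eqref{eq:hoeffding}. A union bound shows that the probability is at most
$2\,\E[1+J(T)]\,e^{-2n\eps^2}$, and $\E J(T)\le\kappa m^2T$ by
\eqref{eq:rate}.
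\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\em Step 1: A Cauchy estimate.} Fix a Borel function $f:E\to[0,1]$. For
$n\ge2$ put $\eps_n:=\sqrt{3\log n/n}$, and let $A_n$ be the event that
\[
\sup_{t\le n}|\langle f,Z^n_t-Z^m_t\rangle|>\eps_n
\qquad\text{for some $m$ with $n<m\le2n$.}
\]
By Lemma~\ref{lem:key},
\[
\P(A_n)\ \le\ n\cdot2(1+4\kappa n^3)\,n^{-6}\ \le\ c\,n^{-2},
\qquad c:=2+8\kappa .
\]
For $N\ge2$ the event $G_N(f):=\bigcap_{n\ge N}A_n^c$ thus has probability at
least $1-c/(N-1)$. Given $m>n\ge N$, choose $j\ge0$ with
$2^jn<m\le2^{j+1}n$, and apply the triangle inequality along the indices
$n,2n,\ldots,2^jn,m$. As $\log(2^in)\le(i+1)\log n$, we find that on $G_N(f)$
\begin{equation}\label{eq:cauchy}
\sup_{t\le n}|\langle f,Z^n_t-Z^m_t\rangle|
\ \le\ \sum_{i\ge0}\eps_{2^in}\ \le\ C\sqrt{\frac{\log n}{n}}
\qquad\text{for all }m>n\ge N,
\end{equation}
where $C:=\sum_{i\ge0}\sqrt{3(i+1)2^{-i}}<\infty$. In particular, almost
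surely $(\langle f,Z^n\rangle)_{n\in\N}$ is uniformly Cauchy on every compact
time interval.

\smallskip
{\em Step 2: Proof of a).} Let $(g_k)$ be uniformly dense in $C(E,[0,1])$.
The metric $\sum_k2^{-k}|\langle g_k,\mu-\nu\rangle|$ induces the weak
topology. Since $\M_1(E)$ is compact, this metric is complete and uniformly
equivalent to every other metric for that topology. By Step~1, applied to all
$g_k$, the sequence $(Z^n)$ is almost surely uniformly Cauchy in this metric
on every compact time interval. Let $Z$ be its limit, and let $Z$ be a fixed
constant path on the exceptional null set. A locally uniform limit of
c\`adl\`ag paths in a complete metric space is c\`adl\`ag, and locally uniform
convergence implies convergence in the Skorohod topology. This proves a).

\smallskip
{\em Step 3: Proof of b).} Call a Borel function $f:E\to[0,1]$ {\em good} if
for each $N\ge2$ there is an event of probability at least $1-c/(N-1)$ on
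which \eqref{eq:main} holds for all $n\ge N$. Every good function satisfies
b). Letting $m\to\infty$ in \eqref{eq:cauchy} shows that continuous functions
are good.

Now let good functions $f_k$ converge pointwise to $f$. Fix $N$, and let $H_k$
be the event belonging to $f_k$. The event $H$ that infinitely many $H_k$
occur also has probability at least $1-c/(N-1)$. For $\omega\in H$, $n\ge N$
and $t\le n$, dominated convergence along $\{k:\omega\in H_k\}$ gives
$|\langle f,Z^n_t-Z_t\rangle|\le C\sqrt{\log n/n}$. So $f$ is good. On a
metrisable space, the Borel functions form the smallest class of real
functions which contains the continuous ones and is closed under pointwise
limits of sequences \cite[Theorem~11.6]{K95}. Applying this to the class of
those $f$ for which $(f\vee0)\wedge1$ is good, we see that every Borel
$f:E\to[0,1]$ is good.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPS03}
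I.~Benjamini, O.~H\"aggstr\"om, Y.~Peres and J.~E.~Steif.
Which properties of a random sequence are dynamically sensitive?
{\em Ann. Probab.} {\bf 31} (2003), 1--34.

\bibitem{BBMST}
M.~Birkner, J.~Blath, M.~M\"ohle, M.~Steinr\"ucken and J.~Tams.
A modified lookdown construction for the Xi-Fleming-Viot process with
mutation and populations with recurrent bottlenecks.
{\em ALEA} {\bf 6} (2009), 25--61. arXiv:0808.0412. Statement numbers refer
to the version dated 27 October 2008.

\bibitem{DK96}
P.~Donnelly and T.~G.~Kurtz.
A countable representation of the Fleming-Viot measure-valued diffusion.
{\em Ann. Probab.} {\bf 24} (1996), 698--742.

\bibitem{DK99}
P.~Donnelly and T.~G.~Kurtz.
Particle representations for measure-valued population models.
{\em Ann. Probab.} {\bf 27} (1999), 166--205.

\bibitem{F12}
C.~Foucart.
Generalized Fleming-Viot processes with immigration via stochastic flows of
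partitions. {\em ALEA} {\bf 9} (2012), 451--472. arXiv:1103.0269.

\bibitem{GOS26}
A.~Gonz\'alez Casanova, A.~Offenstadt and A.~Siri-J\'egousse.
Moment duality and propagation of exchangeability.
Preprint (2026), arXiv:2606.28174.

\bibitem{G18}
S.~Gufler.
Pathwise construction of tree-valued Fleming-Viot processes.
{\em Electron. J. Probab.} {\bf 23} (2018), no.~42, 1--58. arXiv:1404.3682.

\bibitem{H63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem{K95}
A.~S.~Kechris.
{\em Classical Descriptive Set Theory.} Springer, New York, 1995.

\bibitem{L14}
C.~Labb\'e.
From flows of $\Lambda$-Fleming-Viot processes to lookdown processes via
flows of partitions.
{\em Electron. J. Probab.} {\bf 19} (2014), no.~55. arXiv:1107.3419.

\bibitem{MS01}
M.~M\"ohle and S.~Sagitov.
A classification of coalescent processes for haploid exchangeable population
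models. {\em Ann. Probab.} {\bf 29} (2001), 1547--1562.

\bibitem{S00}
J.~Schweinsberg.
Coalescents with simultaneous multiple collisions.
{\em Electron. J. Probab.} {\bf 5} (2000), no.~12, 1--50.

\end{thebibliography}

\end{document}
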